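# Coexistence of Critical Orbit Types in Rational Maps of Prime Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We extend Poirier's realization theorem for mapping schemata from polynomials to rational maps of prime degree $p\neq 3$. Call a schema balanced if no iterate sends more than half of its critical points, counted with multiplicity, to one vertex. We prove that a balanced schema is realized by a post-critically finite rational map if and only if it satisfies three counting conditions. The branch data are arbitrary, and no critical point need be periodic. For $p\geq5$ the same conditions suffice for unbalanced schemata outside three explicit configurations, which we leave open. The statement fails in degree $3$. The maps are constructed as $p$-adic deformations of $z^p$.*

## 1. Introduction.

The critical orbits of a post-critically finite map form a finite weighted dynamical system, its mapping schema. Poirier [P] determined the schemata of polynomials. The only restrictions are bounds on the number of preimages of a point and on the number of cycles of each period. Here we study the same question for rational maps.

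**1.1 Definition: Mapping Schemata.** A *schema* is a finite set $S$ of vertices, with a map $F:S\to S$ and integer weights $w(s)\ge 0$. Put $e(s)=w(s)+1$ and $w(X)=\sum_{s\in X}w(s)$. A vertex $c$ is *critical* if $w(c)>0$. In that case $F(c)$ is a *critical value*, and the vertices $F^n(c)$, $n\ge1$, are *post-critical*. The *fibre* of $v$ is $F^{-1}(v)$.

We say that $S$ has *degree* $d\geq2$ if $w(S)=2d-2$. It is *realizable* if there are a complex rational map $f$ of degree $d$ and distinct points $z_s$ such that $f(z_s)=z_{F(s)}$ with local degree $e(s)$. Such an $f$ is post-critically finite.

Let $N(d,n)$ be the number of cycles of exact period $n$ of $z^d$ on the sphere.

**Theorem A.** *A realizable schema of degree $d$ has the following properties.*

*a) $\sum_{F(s)=v}e(s)\le d$ for every vertex $v$.*

*b) There are at most $N(d,n)$ cycles of period $n$.*

*c) At most $d$ fixed vertices are critical.*

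**Proof.** Property a) is clear. Every cycle of a post-critically finite map is repelling or superattracting [M, §14]. So $f^n$ has $d^n+1$ distinct fixed points, and $f$ has exactly $N(d,n)$ cycles of period $n$. Finally, if no fixed point has multiplier $1$, the index formula [M, §12] says that the $d+1$ fixed multipliers satisfy
$$\sum\frac{\lambda}{1-\lambda}=-d. \tag{1}$$
Hence they do not all vanish. ∎

**1.2 Definition: Admissible and Balanced Schemata.** A schema satisfying a), b), c) is *admissible*. Two vertices are in the same *class* if $F^m(s)=F^m(s')$ for some $m$, and the least such $m$ is their *merging time*. Each class contains exactly one periodic vertex, so a component with a cycle of period $n$ consists of $n$ classes. A schema of degree $d$ is *balanced* if every class has weight at most $d-1$.

**Theorem B.** *A balanced schema of prime degree $p\ne3$ is realizable if and only if it is admissible.*

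Polynomial schemata are balanced, since the fixed vertex $\infty$ carries half of the weight. In these degrees Theorem B therefore contains [P, Theorem D]. An admissible schema is also balanced if all its critical vertices are periodic, or if its critical orbits are disjoint.

**1.3 Caution.** The prime $3$ must be excluded. Take two cycles of period $2$, with all four vertices of weight $1$. This cubic schema is admissible and balanced. If $f$ realized it, let $\mu$ be the Möbius involution that exchanges the two points of each cycle. Then $\mu\circ f$ would have four critical fixed points, contrary to c).

**1.4 Definition: The Centre.** Let $S$ be admissible and unbalanced. Some sets $F^{-m}(v)$ have weight at least $d$, and any two such sets meet. Let $m_0$ be the least $m$ that occurs, and $v_0$ the unique corresponding vertex. By a), $m_0\ge2$. We call $v_0$ the *centre*. Its *branches* are the sets $F^{-(m_0-1)}(s)$ with $F(s)=v_0$. Their weights $\nu(s)$ are at most $d-1$. A branch is *loaded* if $\nu(s)>0$, and at least two branches are loaded.

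**Theorem C.** *Let $S$ be an admissible unbalanced schema of prime degree $p\ge5$, with no fibre of weight $p-2$. Then $S$ is realizable if either*

*i) the centre has exactly two loaded branches; or*

*ii) the centre is not a critical value and has fewer than $p$ loaded branches.*

**Theorem D.** *Let $S$ have prime degree $p\ge5$. Suppose that no fibre has weight $p-2$ or contains three post-critical vertices. Then $S$ is realizable if and only if it is admissible.*

**Proof.** If the branch of $s$ is loaded, then $s$ is post-critical. Apply Theorems A, B and C. ∎

**1.5 Earlier Work.** Floyd, Kim, Koch, Parry and Saenz [FKKPS] gave another proof of the realization theorem for polynomials. They asked which portraits are realized by branched coverings but not by rational maps. Necessary conditions like those of Theorem A are well known; see [DS, §15].

The existence results for rational maps that we know of are of three kinds. The case where all critical points are fixed is treated in [CGNPP]. Gorbovickis [G] obtains $2d-2$ attracting cycles of given periods, with restrictions on the periods. DeMarco, Koch and McMullen [DKM] realize any dynamics on the post-critical set, but do not control the degree. Saenz and Samji [SS] answer a complementary question for bicritical portraits, namely when *every* topological realization is equivalent to a rational map.

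In general the problem contains the Hurwitz existence problem, which is open. Song, Wen and Zhang [SWZ] recently solved that problem in prime degree. By their theorem and [FPP, Lemma 9.1], condition a) suffices for realization by a branched covering of prime degree. Thus Theorems A–C answer the question of [FKKPS] for the schemata they cover.

We take from [SWZ] the use of Henrio's moment equations [H] to describe a fibre in characteristic $p$ (Lemma 4.4). The function $\delta$ of Section 5 is modelled on the different on Henrio's Hurwitz trees. Reduction modulo the degree was applied to post-critically finite polynomials by Epstein [E]. The choice of one cycle at a time in Lemma 4.3 resembles an argument in [G]. The involution in 1.3 belongs to the translation group studied in [FPP].

We do not prove that admissibility suffices for *all* schemata of prime degree $p\geq5$. The undecided ones are unbalanced, and have one of the following:

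- a fibre of weight $p-2$;
- a centre with $p$ loaded branches;
- a centre that is a critical value with at least three loaded branches.

Nor do we treat composite degrees, unbalanced quadratic schemata, or the full cubic case.

Section 2 gives an application and Section 3 describes the method. Section 4 solves the necessary equations in characteristic $p$, and Section 5 fixes the $p$-adic distances between the marked points. The map is built in Section 6. Schemata with $p+1$ fixed vertices need an extra argument, given in Section 7. Section 8 assembles the proofs.

## 2. An Application to Parameter Space.

The *type* of a hyperbolic component with post-critically finite centre $f$ is the schema formed by the critical points of $f$ and the first return map between them.

**2.1 Corollary.** *Let $p\neq3$ be prime. A schema $R$, all of whose vertices are critical, is the type of a hyperbolic component of rational maps of degree $p$ if and only if $w(R)=2p-2$ and every vertex has weight at most $p-1$.*

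**Proof.** Necessity is clear. Conversely, suppose $u\in R$ has preimages $u_1,\dots,u_j$. Insert a path $x_1\to\dots\to x_j\to u$ of non-critical vertices, and join each $u_i$ to $x_i$ through a non-empty chain of further non-critical vertices. The resulting schema satisfies a).

In each component select a periodic critical vertex. Choose the lengths of the chains so that the critical vertices first reach it at different times. Then lengthen the chain leaving it until the period exceeds all these times. We may take the periods distinct and greater than $2$. The schema is now admissible, and each class contains at most one critical vertex. Apply Theorem B. ∎

**2.2 Remark.** For prime $p\ge5$, Theorem B also gives a map with $2p-2$ superattracting cycles of any prescribed periods, provided at most $p$ of the periods equal $1$. In these degrees this removes the further assumption, made in the existence result of [G], that no period equals $2$.

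## 3. Strategy.

From now on $S$ is admissible of prime degree $p$, and $\mathbb F$ is an algebraic closure of $\mathbb F_p$. We look for a map $f\equiv z^p$ over a finite extension of $\mathbb Q_p$. Cycles then reduce to Frobenius orbits, and each class reduces to a single point. To keep the points of a class distinct, we prescribe their $p$-adic distances in advance. After rescaling, the equations $f(z_s)=z_{F(s)}$ can be solved over $\mathbb F$, and the solution can be lifted.

**3.1 Two Reductions.** It is enough to realize the union of the critical orbits. Indeed, the realizing map has exactly $N(p,n)$ cycles of period $n$, so b) allows us to mark the remaining cycles. Condition a) then allows us to mark the remaining vertices one at a time, as non-critical preimages. We may therefore assume:

*Every component of $S$ contains a critical vertex.*

The *depth* of $s$ is the least $m\geq 0$ with $F^m(s)$ periodic. Let $M\ge1$ bound the depths. Add non-critical preimages until equality holds in a) for every vertex of depth less than $M$. These vertices form the set $V=F(S)$, and each $v\in V$ now has exactly
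$$k(v)=p-w(F^{-1}(v))$$
preimages. Put $V'=\{v\in V: k(v)\ge2\}$. Neither reduction affects the hypotheses of Theorems B and C.

**3.2 Lemma.** *Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$, with uniformizer $\varpi$. Let $A$ be the $\varpi$-adic completion of $\mathcal O[x_1,\dots,x_n][1/\Delta]$, where $\Delta$ is a polynomial, and let $E_1,\dots,E_n\in A$. Suppose that the reductions of the $E_i$ have an isolated common zero over $\mathbb F$ with $\Delta\neq0$. Then some $\mathcal O$-homomorphism from $A$ to the ring of integers of a finite extension annihilates all the $E_i$.*

**Proof.** Enlarge $\mathcal O$ so that the zero is rational over its residue field, and complete $A$ at that point. We get a regular local ring $\hat A$ of dimension $n+1$. The elements $E_1,\dots,E_n,\varpi$ form a system of parameters, hence a regular sequence. So $B=\hat A/(E_1,\dots,E_n)$ is a non-zero finite free $\mathcal O$-module. Take a residue field of $B[1/p]$. ∎

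## 4. Cycles and Fibres in Characteristic $p$.

**4.1 Definition.** An effective divisor $\sum\nu_i[y_i]$ of degree $2p-2$ on $\mathbb P^1(\mathbb F)$ is *ordinary* if the coefficient of $z^{p-1}$ in $\prod_{y_i\ne\infty}(z-y_i)^{\nu_i}$ is non-zero.

**4.2 Lemma.** *This property is invariant under Möbius transformations. A divisor with all multiplicities at most $p-1$ is ordinary if one multiplicity equals $p-1$, or if it is supported on three points.*

**Proof.** Invariance under scaling and inversion is clear. Translation preserves the coefficient, because $\binom j{p-1}\equiv0$ for $p\le j\le 2p-2$. A point of multiplicity $p-1$ can be moved to $0$, and then the coefficient is visibly non-zero. Three points can be moved to $0,1,\infty$. The coefficient is then $\pm\binom{\nu_1}{p-1-\nu_0}$, where $0\le p-1-\nu_0\le\nu_1<p$. ∎

Let $F$ permute a finite set $X$. A *placement* of $X$ is an injection $y:X\to\mathbb F$ with $y(F(s))=y(s)^p$. The $n$th iterate of Frobenius has $p^n+1$ fixed points on $\mathbb P^1(\mathbb F)$, so Frobenius has $N(p,n)$ cycles of period $n$ there. Thus a placement exists whenever $X$ satisfies b) and has at most $p$ fixed points.

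**4.3 Lemma.** *Let $p\ne3$, and suppose that $X$ has a placement. Let $\nu:X\to\{0,\dots,p-1\}$ have total sum $2p-2$ and positive sum on each cycle. Then for some placement the divisor $\sum\nu(s)[y(s)]$ is ordinary.*

**Proof.** By Lemma 4.2 we may assume that all $\nu(s)\le p-2$, so $p\ge5$. We may also use the point $\infty$, since an element of $\mathrm{PGL}_2(\mathbb F_p)$ will afterwards move an unused fixed point there.

Consider the coefficient of $z^{p-1}$ in $\prod_s(Y_sz-X_s)^{\nu(s)}$. It is homogeneous of degree $\nu(s)$ in $(X_s,Y_s)$, and it is a non-zero polynomial because $\nu(s)<p$. We specialize its variables one cycle at a time, keeping it non-zero.

For a cycle $s_0,\dots,s_{n-1}$ substitute $(X_{s_j},Y_{s_j})=(X^{p^j},Y^{p^j})$. By uniqueness of base $p$ expansions, the result is a non-zero form in $(X,Y)$ of degree $q=\sum\nu(s_j)p^j$. Its coefficients are polynomials in the remaining variables. It therefore vanishes identically for at most $q$ points $[X:Y]$.

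Treat the cycles of period $n$ in order of decreasing weight. The $i$th has weight at most $(2p-2)/i$, and $i\le 2p-2$. Averaging over the choice of $s_0$, we may assume
$$q\le \frac{2(p^n-1)}{ni}.$$
It suffices to show that $q+n(i-1)$ is less than the number of points of exact period $n$.

*Case $n=1$.* We need $q<p+2-i$. This is clear for $i=1$. For $2\le i\le p$ it follows from $i(p+2-i)\ge2p$.

*Case $n=2$.* There are $p^2-p$ points. For $i=1$ we have $q\le(p-2)(p+1)<p^2-p$. For $2\le i\le2p-2$, the convex function $(p^2-1)/i+2(i-1)$ is bounded by the larger of its end values, $(p^2+3)/2$ and $(9p-11)/2$. Both are less than $p^2-p$.

*Case $n\ge3$.* There are at least $p^n-2p^{n-2}\ge\frac{23}{25}p^n$ points, while
$$q+n(i-1)<\tfrac23p^n+2np\le\left(\tfrac23+\tfrac6{25}\right)p^n<\tfrac{23}{25}p^n.$$
This completes the proof. ∎

We turn to fibres. Let $e_0,\dots,e_{k-1}$ be positive integers with sum $p$, where $k\ge2$. A *shape* is a non-zero vector $(a_0,\dots,a_{k-1})$ over $\mathbb F$ with $a_0=0$ and
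$$\sum_i e_ia_i^n=0\qquad(0\le n\le k-2).\tag{2}$$
The next lemma is essentially in [H] and [SWZ]. We include a proof.

**4.4 Lemma.** *i) Shapes exist, they have distinct entries, and there are finitely many up to scaling.*

*ii) Let $u_0=0,u_1,\dots,u_{k-1}\in\mathbb F$ be distinct, let $\gamma\in\mathbb F$, and put*
$$g(u)=u^p+\gamma\int_0^u\prod_i(x-u_i)^{e_i-1}dx .$$
*Then $g$ vanishes at all the $u_i$ if and only if $(u_i)$ is a shape and $\gamma=\sum e_iu_i^{k-1}$. In that case $\gamma\ne0$ and $g=\prod(u-u_i)^{e_i}$.*

The integral makes sense because the integrand has degree $p-k\le p-2$.

**Proof.** i) The equation for $n=0$ always holds. The other $k-2$ equations have a solution in $\mathbb P^{k-2}$. Suppose a solution takes only $r<k$ distinct values. Then $r\ge2$, so the sum of the $e_i$ belonging to each value is non-zero modulo $p$. The equations for $0\le n\le r-1$ now contradict the non-vanishing of the Vandermonde determinant. In particular the solution set misses the hyperplane $a_1=0$, so it is finite.

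ii) If $g(u_i)=0$, then $g$ vanishes at $u_i$ to order at least $e_i$, since $e_i<p$. If this holds for all $i$, then $g=\prod(u-u_i)^{e_i}$, and
$$\sum\frac{e_i}{u-u_i}=\frac{\gamma}{\prod(u-u_i)} .$$
Conversely, this identity implies that $g$ and $\prod(u-u_i)^{e_i}$ have the same derivative. Both are monic of degree $p$ and vanish at $0$, so they are equal. The identity forces $\gamma\neq0$. Expansion at infinity shows that it is equivalent to (2) together with $\gamma=\sum e_iu_i^{k-1}$. ∎

## 5. Orders of Contact.

**5.1 Definition.** Let $\ell:V\to\mathbb R$ vanish outside $V'$. For $s\in S$ and $m\ge1$ put
$$C_m(s)=F^{-m}(F^m s),\qquad \ell_m(s)=p^{1-m}\ell(F^ms),\qquad r_m(s)=\sum_{i\ge m}\ell_i(s).$$
Thus $r_m(s)=p^{1-m}\rho(F^ms)$, where $\rho(v)=\sum_{i\ge0}p^{-i}\ell(F^iv)$. Define
$$\kappa(s,s')=\sum_{i\,:\,s'\in C_i(s)}\ell_i(s).$$
For distinct vertices this is $r_m(s)$ if they have merging time $m$, and $0$ if they lie in different classes. It will be the valuation of $z_s-z_{s'}$, normalized so that $p$ has valuation $1$.

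If $S$ is balanced, let $o$ be any vertex and put $D=0$. Otherwise choose $o\in F^{-m_0}(v_0)$ and put $D=r_{m_0}(o)$. In both cases set
$$h=\sum_c w(c)\min(D,\kappa(c,o)),\qquad \delta_0=1+(p-1)D-h,$$
and, for $m\geq1$,
$$\delta_m(s)=\delta_0+\sum_cw(c)\min(r_m(s),\kappa(c,s))-(p-1)r_m(s).\tag{3}$$
For $\ell\ge0$ these formulas read
$$\delta_0=1-\sum_{i\ge m_0}\big(w(C_i(o))-p+1\big)\ell_i(o),\qquad
\delta_m(s)=\delta_0-\sum_{i\ge m}\big(p-1-w(C_i(s))\big)\ell_i(s),\tag{4}$$
where the first sum is absent in the balanced case. We use (4) to regard the $\delta$'s as affine functions of $\ell$. With $v=F(s)$ we have $\delta_1(s)=\delta_2(s)-(k(v)-1)\ell(v)$, and this depends only on $v$.

**5.2 Lemma.** *Suppose that $S$ is balanced, or that $k(v)\ne2$ for all $v$. Then the system*
$$\delta_1(s)=0\qquad(\text{one equation for each } v=F(s)\in V')$$
*is non-singular, and its solution $\ell$ is rational and positive on $V'$. For this solution $\delta_0>0$, $\ (p-1)D<1$, and $\delta_m(s)>0$ for all $s$ and all $m\ge2$.*

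**Proof.** Put $b=1$ if $S$ is balanced and $b=2$ otherwise, so that $k(v)-1\ge b$ on $V'$. The sets $C_i(s)$ of weight at least $p$ are among the $C_i(o)$, and their terms cancel in (4). Hence
$$\delta_2(s)=1-U(s)-T(s),$$
where
$$U(s)=\sum_{i\ge m_0,\ s\notin C_i(o)}\big(w(C_i(o))-p+1\big)\ell_i(o),\qquad
T(s)=\sum_{i\ge2,\ w(C_i(s))<p}\big(p-1-w(C_i(s))\big)\ell_i(s),$$
and $U=0$ if $b=1$. All coefficients lie between $0$ and $p-1$, and $(p-1)\sum_{i\ge2}p^{1-i}=1$. So with $L=\max|\ell|$ we have $|U|\le L$ and $|T|\le L$. Moreover:

(∗) *If $|T(s)|=L>0$, then the class of $s$ has weight zero, and $|\ell(F^is)|=L$ for all $i\ge2$.*

Suppose $\ell\neq0$ solves the homogeneous system $(k(Fs)-1)\ell(Fs)=-U(s)-T(s)$. Choose $s$ with $|\ell(Fs)|=L$. Then $|T(s)|=L$. By (∗), the class of $s$ has weight zero, and the same argument applies to $Fs$, $F^2s$, and so on. The component of $s$ then has no critical vertex, contrary to 3.1. So the system is non-singular, and its solution is rational.

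The solution is the fixed point of the affine map which sends $\ell$ to the function $F(s)\mapsto\delta_2(s)/(k(Fs)-1)$. On the cube $[0,1/b]^{V'}$ we have $0\le\delta_2\le1$, so this map preserves the cube. By Brouwer's theorem the solution lies in the cube. In the unbalanced case this gives $\delta_0\ge\frac12$ and $(p-1)D\le\frac12$.

Suppose $\delta_2(s)=0$. Then $T(s)=L=1/b$, so (∗) applies. Choose $j\ge1$ such that $s'=F^js$ is in the class of $s$. Then $T(s')>0$, so $\delta_2(s')<1$ and $\ell(Fs')<1/b$. This contradicts (∗). Thus $\delta_2>0$ everywhere, and $\ell>0$ on $V'$.

Finally, $w(C_m(s))$ is non-decreasing in $m$. So as $m$ decreases from infinity, $\delta_m(s)$ first weakly increases from $\delta_0$ and then weakly decreases. Hence $\delta_m(s)\ge\min(\delta_0,\delta_2(s))>0$ for $m\ge2$. ∎

## 6. Ordinary Schemata.

A balanced schema is *ordinary* if its periodic vertices have a placement $y$ for which $\sum\nu(s)[y(s)]$ is ordinary. Here $\nu(s)$ is the weight of the class of $s$.

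An unbalanced schema is *ordinary* if its periodic vertices have a placement, and the fibre of the centre has a shape $(a_s)$ for which
$$\sum_{F(s)=v_0}\nu(s)[a_s]+\nu_\infty[\infty]\tag{5}$$
is ordinary. Here the $\nu(s)$ are the weights of the branches, and $\nu_\infty=2p-2-\sum\nu(s)\le p-2$. Equations (2) are invariant under translation, so it does not matter which entry of a shape is put at $0$.

**6.1 Proposition.** *For every prime $p$, an ordinary schema satisfying the hypothesis of Lemma 5.2 is realizable.*

The proof occupies this section. Take $\ell$ from Lemma 5.2. Choose $\mathcal O$ containing a root of $p$ of sufficiently divisible order, and use it to define the rational powers of $p$ below. Congruences are modulo $\varpi$.

**6.2 Coordinates.** Choose a preimage $\iota(v)$ of each $v\in V$, taking the periodic one when $v$ is periodic. For $s\in S$ the sequence
$$s,\quad \iota Fs,\quad \iota^2F^2s,\quad\dots\tag{6}$$
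is defined by 3.1, and it ends at the periodic vertex of the class of $s$. If $s$ is not periodic, let $s^*=\iota^mF^ms$ be the first term different from $s$, and put $m(s)=m$. This is the merging time of $s$ and $s^*$. If $m(s)\ge2$, then $m(Fs)=m(s)-1$ and $(Fs)^*=F(s^*)$. Every change in (6) is a step from some $x$ to $x^*$.

We take one unknown for each vertex: $z_s$ if $s$ is periodic, and $u_s$ otherwise. The remaining positions are defined by
$$z_s=z_{s^*}+p^{\kappa(s,s^*)}u_s .$$
For $s\ne s'$ put $[s,s']=p^{-\kappa(s,s')}(z_s-z_{s'})$.

Suppose $s$ and $s'$ have merging time $m$. A change at step $j<m$ of (6) requires $k(F^js)\geq2$, so it involves the exponent $r_j(s)>r_m(s)$. Hence $[s,s']$ is integral, and
$$[s,s']\equiv u_x-u_{x'},\qquad x=\iota^{m-1}F^{m-1}s,\quad x'=\iota^{m-1}F^{m-1}s'.\tag{7}$$
Here a term is to be omitted if its index is $\iota^mF^ms$.

Put
$$W(z)=\prod_c(z-z_c)^{w(c)},\qquad W_1(y)=p^{-h}W(z_o+p^Dy).$$
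The coefficients of $W_1$ are polynomials over $\mathcal O$ in the unknowns. Let $H$ be the coefficient of $y^{p-1}$. Let $\Delta$ be the product of $H$ and all the $[s,s']$, and form the ring $A$ of Lemma 3.2.

**6.3 Lemma.** *There are $P,Q\in A[z]$ and a unit $\theta\in A$, with $P$ monic of degree $p$ and $\deg Q<p$, such that*
$$P\equiv z^p,\qquad Q\equiv1,\qquad \theta H\equiv1,\qquad P'Q-PQ'=p^{\delta_0}\theta W .$$

**Proof.** Put $P_1=y^p+p\alpha$ and $Q_1=1+p\beta$, where $\alpha$ and $\beta$ are polynomials of degree less than $p$ without constant term. The equation $P_1'Q_1-P_1Q_1'=p\theta W_1$ reads
$$y^{p-1}+\alpha'-y^p\beta'+p\,(y^{p-1}\beta+\alpha'\beta-\alpha\beta')=\theta W_1 .$$
These are $2p-1$ equations for $\theta$ and the coefficients of $\alpha,\beta$. Modulo $p$ they are linear, and their matrix is invertible because $H$ is a unit. Hensel's lemma solves them in $A$.

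With $y=(z-z_o)/p^D$, set $Q=Q_1(y)$ and $P=z_o^pQ+p^{pD}P_1(y)$. Since $(p-1)D<1$, we have $Q\equiv1$ and $P\equiv z_o^p+(z-z_o)^p\equiv z^p$. The Wronskian is $p^{1+(p-1)D-h}\theta W$. ∎

**6.4 The Equations.** Put $f=P/Q$. For a non-periodic vertex $s$, write $m=m(s)$ and $r=r_m(s)$, and expand
$$f(z_{s^*}+x)=\sum_j f_jx^j .$$
The $f_j$ lie in $A$ and tend to $0$. As $f\equiv z^p$, we have $f_p\equiv1$, and $f_j\equiv0$ for all other $j\ge1$. For $p\nmid j$, the coefficient $f_j$ is obtained by integrating
$$f'=p^{\delta_0}\theta W/Q^2 .$$
By (3), the polynomial $p^{r+\delta_0}W(z_{s^*}+p^ru)$ is divisible by $p^{pr+\delta_m(s)}$. Hence so is $f_jp^{jr}$ for $p\nmid j$. It follows that
$$G_s=p^{-pr}\big(f(z_s)-f(z_{s^*})\big)=\sum_{j\ge1}f_j\,p^{(j-p)r}u_s^j$$
belongs to $A$.

If $m\ge2$, then $\delta_m(s)>0$, so $G_s\equiv u_s^p$.

If $m=1$, put $v=F(s)$. Now $\delta_1(s)=0$, and $\kappa(c,s)<r$ for every $c$ outside the fibre of $v$. Therefore $G_s\equiv g_v(u_s)$, where $g_v$ is the polynomial of Lemma 4.4 for this fibre. Its nodes are $0$ for $\iota(v)$ and $u_x$ for the other preimages $x$, and its constant is
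$$\gamma_v=\theta\prod_{F(c)\ne v}[\iota(v),c]^{w(c)} .$$

We impose one equation for each vertex:
$$f(z_s)=z_{F(s)}\ \ (s\text{ periodic}),\qquad G_s=0\ \ (m(s)=1),\qquad G_s=u_{F(s)}\ \ (m(s)\ge2).\tag{8}$$
The last two kinds say that $f(z_s)-z_{F(s)}=f(z_{s^*})-z_{F(s^*)}$. So (8) implies $f(z_s)=z_{F(s)}$ for every $s$.

**6.5 The Reduced Equations.** We solve (8) over $\mathbb F$, subject to $\Delta\ne0$.

The first group of equations says that the periodic $z_s$ form a placement. By Lemma 4.4, the second group says that the nodes of $g_v$ are $t_va_s$ for each $v\in V'$. Here $(a_s)$ belongs to a finite list of shapes, and $t_v\in\mathbb F^*$ satisfies
$$\Big(\sum_{F(s)=v} e(s)a_s^{k(v)-1}\Big)\,t_v^{k(v)-1}=\gamma_v .\tag{9}$$
The factor in parentheses is non-zero. The third group, $u_s^p=u_{F(s)}$, determines the remaining unknowns uniquely.

Fix the placement and the shapes. If $s\neq s'$ have merging time $m$ and $v=F^ms$, then (7) becomes
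$$[s,s']=\big(t_v\,(a_{F^{m-1}s}-a_{F^{m-1}s'})\big)^{p^{1-m}}\ne0 .$$
Regard the $\rho(v)$, $v\in V'$, as independent symbols. For a linear form $L=\sum n_v\rho(v)$ with $n_v\in\mathbb Z[1/p]$, write $t^L=\prod t_v^{n_v}$. Then each $[s,s']$ is a non-zero constant times $t^{\kappa(s,s')}$.

In the balanced case $H$ is a constant, and it is non-zero exactly when the divisor of the placement is ordinary. In the unbalanced case put $C=C_{m_0}(o)$ and $s_o=F^{m_0-1}o$. Then $h=w(C)D+\sum_{c\notin C}w(c)\kappa(c,o)$, and
$$W_1(y)=\prod_{c\notin C}[o,c]^{w(c)}\prod_{F(s)=v_0}\Big(y-\big(t_{v_0}(a_s-a_{s_o})\big)^{p^{1-m_0}}\Big)^{\nu(s)} .$$
So $H$ is a constant times $t^{h-(p-1)D}$, and the constant is non-zero exactly when (5) is ordinary.

By hypothesis some choice of placement and shapes has $H\ne0$. For every such choice $\theta=1/H$, and (9) takes the form $t^{L_v}=c_v\in\mathbb F^*$, where
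$$L_v=(p-1)D-h+\sum_{F(c)\ne v}w(c)\kappa(c,\iota v)-(k(v)-1)\rho(v).$$
By (3), $L_v$ is the linear part of $\delta_1(\iota v)$. These forms are independent by Lemma 5.2. The group $\mathbb F^*$ is divisible, and has finitely many elements of each order. So this monomial system has a finite, non-zero number of solutions.

**Proof of Proposition 6.1.** By 6.5 and Lemma 3.2, the system (8) has a solution in a finite extension of $\mathbb Q_p$. The points $z_s$ are distinct, because the $[s,s']$ are units. A common root of $P$ and $Q$ would be a root of $W$, but $Q$ takes unit values there. So $f$ has degree $p$. Its Wronskian shows that its local degree at $z_s$ is $e(s)$. Finally, embed the field generated by the $z_s$ and the coefficients of $f$ into $\mathbb C$. ∎

## 7. Schemata with $p+1$ Fixed Vertices.

When $p+1$ fixed vertices remain after the reduction 3.1, the schema is not ordinary. We then replace one of the equations of Lemma 6.3 by the index formula (1).

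**7.1 Proposition.** *If $p\ge5$ and $S$ has $p+1$ fixed vertices, then $S$ is realizable.*

The class of each fixed vertex has positive weight. So every class has weight at most $p-2$, and $S$ is balanced. By c), some fixed vertex is not critical, and any such vertex lies in $V'$.

Multiply both $\ell$ and $\delta_0=1$ by the positive rational number for which the least value of $(p-1)\rho(a)$, over the non-critical fixed vertices $a$, becomes $1$. The equations $\delta_1=0$ and the inequalities of Lemma 5.2 persist. Let $I$ be the set of non-critical fixed vertices at which the minimum is attained.

**7.2 The Modified Equations.** Place the periodic vertices on Frobenius cycles in $\mathbb P^1(\mathbb F)$. One class now lies at infinity. For its vertices, $z_s$ denotes the value of the coordinate $1/z$. Accordingly, its critical vertices contribute the factors $(1-z_cz)^{w(c)}$ to $W$. We put $[s,s']=1-z_sz_{s'}$ when exactly one of $s,s'$ is in this class.

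Add a new unknown $\tau$, which replaces $H$ in $\Delta$, and put $\pi=p^{\delta_0}\tau$. Take $P=z^p+\pi\alpha$ and $Q=1+\pi\beta$, with $\alpha,\beta$ of the form used in Lemma 6.3. By Hensel's lemma we can solve
$$\alpha'-z^p\beta'+pz^{p-1}\beta+\pi(\alpha'\beta-\alpha\beta')=W$$
in all degrees other than $p-1$. This gives
$$P'Q-PQ'=\pi W+\varepsilon z^{p-1},\qquad \varepsilon\equiv0 .$$
In the coordinate $1/z$, the map $f=P/Q$ has the same form, with $W$ replaced by $z^{2p-2}W(1/z)$. All formulas for the class at infinity are to be read in that coordinate.

Define $G_s$ by the series in 6.4, but for $p\nmid j$ compute $f_j$ by integrating $\pi W/Q^2$ in place of $f'$. The reductions of the $G_s$ are as before, with $\tau$ in place of $\theta$. When $\varepsilon=0$, the $G_s$ have their former meaning.

For a fixed vertex $a$ put $\lambda_a=\pi W(z_a)/Q(z_a)^2$. This is zero if $a$ is critical. Otherwise, by (3), it is $p^{(p-1)\rho(a)}$ times a unit congruent to $g_a'(0)$. We impose (8) and the additional equation
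$$\frac1p\sum_a\frac{\lambda_a}{1-\lambda_a}=-1,\tag{10}$$
whose reduction is $\Lambda=-1$, where $\Lambda=\sum_{a\in I}g_a'(0)$.

**7.3 Lemma.** *Every solution of (8) and (10) in the integers of a finite extension of $\mathbb Q_p$, with $\Delta$ a unit, realizes $S$.*

**Proof.** The map $f$ has degree $p$ and reduces to $z^p$. Its fixed points are the $p+1$ points $z_a$. Their multipliers are $\lambda_a+\varepsilon\eta_a\equiv0$, where $\eta_a=z_a^{p-1}/Q(z_a)^2$. Comparing (1) with (10) gives
$$\varepsilon\sum_a\frac{\eta_a}{(1-\lambda_a)(1-\lambda_a-\varepsilon\eta_a)}=0 .$$
The sum reduces to $p-1\neq0$. Hence $\varepsilon=0$, and we conclude as in Proposition 6.1. ∎

**7.4 Lemma.** *For a suitable placement, the reduction of (8) has a solution with $\tau=1$ and $\Lambda\ne0$.*

**Proof.** With $\tau=1$, the system (9) is solvable for any placement and shapes, as in 6.5. The equation for $v$ involves only $t_v$ and the unknowns $t$ at forward images of $v$. So at each fixed vertex $a$ we may choose the shape and the solution $t_a$ independently, and then solve for the other unknowns.

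Let $a\in I$ and $k=k(a)$. By Lemma 4.4, $g_a'(0)$ is a non-zero constant times $t_a^{p-1}$. We are done if $|I|=1$, or if $t_a^{p-1}$ can take two values for some $a\in I$.

Let $\nu$ be the weight of the class of $a$, and let $\nu'$ be the weight of its vertices of depth at least $2$. The equation for $t_a$ is
$$t_a^{\,k-1-\chi}=\text{constant},\qquad \chi=\sum w(c)\,p^{1-\operatorname{depth}(c)},$$
where the sum is over those vertices. We have $k-1=p-1-\nu+\nu'\ge1+\nu'$ and $\chi\le\nu'/p<1$.

If $\nu'>0$, the exponent exceeds $1$ and its denominator is a positive power of $p$. Its numerator $n$ is then prime to $p$ and greater than $p$. As $t_a$ may be multiplied by any $n$th root of unity, $t_a^{p-1}$ takes several values. If $\nu'=0$, the exponent is $p-1-\nu$. The same conclusion holds unless this number divides $p-1$, which forces $\nu\ge(p-1)/2$.

So we may assume that $|I|\ge2$, and that $\nu'=0$ and $\nu\ge(p-1)/2$ throughout $I$. The total weight is $2p-2$, and $p\geq5$. It follows that $I=\{a,b\}$, that both classes have weight $\nu=(p-1)/2$, that the other $p-1$ fixed classes have weight $1$, and that there are no further classes. Place $a$ at $0$ and $b$ at $\infty$. Then $W$ reduces to $z^\nu(z^{p-1}-1)$, so $\gamma_a^2=\gamma_b^2=1$.

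Write $g_a=\prod(u-u_i)^{e_i}$ and $g_a'=\gamma_a\varphi$. The polynomial $\varphi$ is monic of degree $\nu=k-1$, and it vanishes at the multiple roots of $g_a$. By (2) and Lemma 4.4, $\sum e_i\varphi(u_i)=\gamma_a$. Therefore
$$\sum_{x\text{ simple root of }g_a}g_a'(x)=\gamma_a^2=1,$$
and likewise for $b$.

Any simple root can serve as the position of the fixed vertex: translate it to $0$ and relabel the non-critical preimages. Thus $\Lambda$ takes all the values $g_a'(x)+g_b'(x')$, with $x$ and $x'$ simple roots. Let $n_a$ and $n_b$ be the numbers of simple roots. The sum of these values is $n_a+n_b$. Since $1\le n_a,n_b\le k-1=(p-1)/2$, this sum is non-zero in $\mathbb F$. So some value is non-zero. ∎

**Proof of Proposition 7.1.** Let $n$ be a common denominator of $\delta_0$ and the $\rho(v)$. Because $\delta_1=0$, the action
$$(\tau,t_v)\mapsto(\sigma^{n\delta_0}\tau,\ \sigma^{n\rho(v)}t_v),\qquad\sigma\in\mathbb F^*,$$
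preserves the reduction of (8). There are finitely many solutions for each $\tau$, hence finitely many orbits. The action multiplies $\Lambda$ by $\sigma^n$. So the reduction of (8) and (10) has finitely many solutions, and by Lemma 7.4 it has at least one. Apply Lemmas 3.2 and 7.3. ∎

## 8. Coda.

**Proof of Theorem B.** Necessity is Theorem A. For sufficiency, make the reductions of 3.1. If there are at most $p$ fixed vertices, then $S$ is ordinary by Lemma 4.3, and Proposition 6.1 applies. Otherwise there are $p+1$ fixed vertices, each in a class of positive weight. This is impossible for $p=2$, so $p\ge5$ and Proposition 7.1 applies. ∎

**Proof of Theorem C.** Make the same reductions. No fibre has weight $p-2$, so $k(v)\ne2$ for all $v$. One class has weight at least $p$, so there are at most $p-1$ fixed vertices, and a placement exists. By Proposition 6.1 it remains to make the divisor (5) ordinary.

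In case i), any shape gives a divisor supported on at most three points, with all multiplicities at most $p-1$. It is ordinary by Lemma 4.2.

In case ii), all $e(s)$ in the fibre of $v_0$ equal $1$, so any enumeration of $\mathbb F_p$ starting with $0$ is a shape. At most $p$ of the multiplicities in (5) are positive. By Lemma 4.3, applied to the identity permutation, they can be put at distinct points of $\mathbb F_p$ so as to give an ordinary divisor. If $\nu_\infty>0$, move the point carrying it to $\infty$ by an element of $\mathrm{PGL}_2(\mathbb F_p)$. Assign the remaining elements of $\mathbb F_p$ to the unloaded branches. After a translation this is the required shape. ∎
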